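\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\Orth{{\rm O}}
\def\Oup{\Orth^{\uparrow}}
\def\Wbar{\overline{W}}
\def\Gbar{\overline{G}}
\def\gbar{\bar{g}}
\def\Yt{\widetilde{Y}}
\def\iso{\cong}
\def\sset{\subseteq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nef}{nef}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Beyond the congruence subgroup]{Enriques surface automorphisms beyond the congruence subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The image of the automorphism group of an Enriques surface in the
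isometry group of its numerical lattice contains a subgroup defined by
the nodal curves and a congruence condition mod~$2$.  We find the
optimal bound for the index of this subgroup, in every characteristic
and with no hypothesis on the nodal curves.  In characteristic
other than~$2$ the subgroup is exactly the image of the
semi-symplectic automorphisms, and the quotient is cyclic of order $1$,
$2$ or~$4$.  In characteristic~$2$ the index is $1$ for ordinary
surfaces, at most $2$ for classical ones, and at most $992$ for
supersingular ones.  The bounds $4$ and $992$ are attained.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
Allcock \cite{Allcock} gave lower bounds for the automorphism groups of
two classes of Enriques surfaces, in terms of congruence subgroups.
Brandhorst, Martin and Schnieders \cite{BMS} recently extended them to
all Enriques surfaces.  This paper determines how far the lower bound
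can be from the truth.

Let $X$ be an Enriques surface over an algebraically closed field $k$
of characteristic $p\geq0$.  We mostly keep the notation of
\cite{Allcock}.  So $\Lambda\iso E_8\oplus U$ is the numerical lattice,
of signature $(1,9)$, and $\Oup(\Lambda)=W_{237}$ is the group of its
isometries that preserve the future cone.  We write $\Gamma$ for the
image of $\Aut X$ in $\Oup(\Lambda)$; the kernel is finite.  The
quadratic space $\Lambda/2\Lambda$ is called $V$, bars indicate
reduction mod~$2$, and $W_{237}(2)$ is the kernel of
$\Oup(\Lambda)\to\Orth(V)$.

Let $W$ be the group generated by the reflections in the nodal curves
(smooth rational curves) of $X$.  Its image $\Wbar\sset\Orth(V)$ is
generated by the transvections in the nodality classes, which are the
images of these curves in $V$.  Define
$$
\Gamma_0=\bigl\{g\in\Oup(\Lambda)\bigm| g\hbox{ preserves $\nef(X)$ and }
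\gbar\in\Wbar\bigr\}.
$$
If $X$ has no nodal curves then $\Gamma_0=W_{237}(2)$.  If it has a
single nodality class then $\Gamma_0$ is the group $\Wbar_{\!246}(2)$
of \cite{Allcock}.  Theorems 1.1 and 1.2(3) of \cite{Allcock} say that
$\Gamma\supseteq\Gamma_0$ in these two cases, and \cite{BMS} shows that
this inclusion always holds.  Our results describe the finite group
$$
Q=\Gamma/\Gamma_0.
$$
An automorphism is called semi-symplectic if it acts trivially on the
line $H^0(X,2K_X)$.

\begin{theorem}[Characteristic not $2$]
\label{thm-odd}
Suppose $X$ is any Enriques surface and $p\neq2$.  Then
\begin{enumerate}
\item $\Gamma_0$ is exactly the image of the group of semi-symplectic
automorphisms.
\item $\Aut X$ acts on $H^0(X,2K_X)$ by fourth roots of unity, and $Q$
is cyclic of order $1$, $2$ or~$4$.
\item Over every such $k$ there is an Enriques surface with $|Q|=4$.
\end{enumerate}
\end{theorem}

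In characteristic~$2$, recall that $X$ is classical if $K_X\neq0$.
Otherwise $H^1(X,\O_X)$ is a line, and $X$ is ordinary or supersingular
according to whether Frobenius acts on it bijectively or by zero.

\begin{theorem}[Characteristic $2$]
\label{thm-two}
Suppose $X$ is any Enriques surface and $p=2$.
\begin{enumerate}
\item If $X$ is ordinary then $\Gamma=\Gamma_0$.
\item If $X$ is classical then $|Q|\leq2$.
\item If $X$ is supersingular then $Q$ is the semidirect product of a
normal $2$-subgroup of order at most $64$ and a cyclic group of odd
order.  Furthermore $|Q|\leq992$, with equality only if $Q\iso2^5:31$.
\item Over every such $k$ there is an Enriques surface with
$Q\iso2^5:31$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) By \cite{BMS}, $\Gamma_0$ is the image of the group generated by
the bielliptic involutions.  That paper asks which numbers occur as the
index of this group.  Modulo numerically trivial automorphisms, our
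theorems give the largest such number in each characteristic.  Over
$\C$ they give the complete list $1,2,4$, since all three values occur
for unnodal surfaces \cite{Martin}.

(b) We do not list all the groups $Q$ that occur in characteristic~$2$.
In particular we do not decide whether $|Q|=2$ occurs for classical
surfaces.

(c) The surface in theorem~\ref{thm-two}(4) is the surface $X^\dagger$
of Martin, Mezzedimi and Veniani \cite{MMV}, which has an automorphism
$\sigma$ of minimal positive entropy.  We use only the facts about it
quoted in section~\ref{sec-example}, and nothing from \cite{MMV} about
its full automorphism group.  A reader comparing the two papers should
note that we find that $\sigma$ and $W_{237}(2)$ generate a subgroup of
index $32$ in $\Gamma$, rather than all of it.
\end{remarks}

The lower bounds go back to Coble, Looijenga and Cossec--Dolgachev; see
\cite{Allcock} for their history.  Barth--Peters \cite{BP} and Nikulin
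showed that $Q=1$ for a very general complex Enriques surface, and
Brandhorst--Shimada \cite{BS} computed $\Gamma$ for the very general
members of many families of nodal complex surfaces.  The closest
earlier result is Martin's \cite{Martin}.  For surfaces without nodal
curves he proved that $|Q|\in\{1,2,4\}$ if $p\neq2$, and that $Q=1$ if
$p=2$ and $X$ is ordinary.  He did not treat classical or supersingular
surfaces.  For automorphisms of finite order over $\C$, the action on
$H^0(X,2K_X)$ was determined by Ohashi \cite{Ohashi}.

We follow Martin in studying $Q$ through the Jacobians of genus one
fibrations.  This controls the primes $2$, $3$, $5$ and~$7$, and
section~\ref{sec-large-primes} deals with $17$ and~$31$.  In the nodal
case one must also recognize when an automorphism lies in $\Gamma_0$,
which means producing nodal curves from it.  For $p\neq2$ this is
lemma~\ref{lem-finite-order}.

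\section{Preparation: genus one fibrations}
\label{sec-fibrations}

\noindent
A null vector will mean a primitive future-directed vector of norm~$0$.
The nef cone is a chamber of $W$, and each $W$-orbit of null vectors
contains exactly one nef vector.  We use the following from
\cite[\S2]{Allcock}.  The map $\Oup(\Lambda)\to\Orth(V)$ is surjective.
The group $\Oup(\Lambda)$ is transitive on null vectors, and the
stabilizer of a null vector $\rho$ surjects to $\Orth(V)_{\bar\rho}$.
So $W_{237}(2)$ is transitive on the null vectors with a given
reduction.  Finally, $W_{237}(2)$ is generated by the Bertini
involutions, which fix a summand $U$ pointwise and negate its
complement.  We also need
$|\Orth(V)|=2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$.

Here are the standard facts about fibrations that we use; see
\cite[Ch.~4]{CDL} and \cite{LLR}.
\begin{enumerate}
\item[(F1)] The nef null vectors are the classes $\rho$ of half-fibers
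of genus one fibrations $f:X\to\P^1$.  The Jacobian $J$ of $f$ is a
rational surface.  Corresponding fibers of $X$ and $J$ have the same
Kodaira type, and their reductions are isogenous when smooth.  The
Mordell--Weil group $\MW$ is finite just if the root lattices of the
fibers have total rank~$8$.  This holds if $f$ is quasi-elliptic, which
can happen only if $p=2$ and $X$ is classical or supersingular.
\item[(F2)] The group $\Aut(X,f)$ of automorphisms preserving $\rho$
acts on $J$, preserving the zero section.  The kernel of this action is
$\MW$, which acts on $X$ by translations.
\item[(F3)] If $K_X\neq0$ then there are two half-fibers $F_0$,
$F_\infty$, their normal bundles have order~$2$, and
$R^1f_*\O_X\iso\O(-1)$.  Each is smooth or multiplicative if $p\neq2$,
and ordinary elliptic or additive if $p=2$.
\item[(F4)] If $K_X=0$ then there is one half-fiber $F$, with trivial
normal bundle.  If $X$ is ordinary then $F$ is ordinary elliptic or
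multiplicative.
\item[(F5)] (Ogg--Shafarevich.)  Suppose $p\neq2$.  A torsor under the
generic fiber of a rational elliptic surface with section is determined
by its localizations at the points of $\P^1$.  These may be prescribed
arbitrarily, subject to almost all being trivial.  At a smooth fiber,
the local torsors killed by $2$ correspond naturally to the $2$-torsion
points.  A torsor with just two nontrivial localizations, both of
order~$2$, gives an Enriques surface.
\end{enumerate}

We write $t$ for a coordinate on $\P^1$, chosen so that the half-fibers
lie over $0$ and $\infty$, or over $\infty$ if there is only one.  Set
$K=k(t)$.  A line bundle $D$ of degree~$2$ on the generic fiber $X_K$
determines an automorphism $\beta_D$ of order at most~$2$, by the rule
$\O(x+\beta_Dx)\iso D$.  It extends to $X$ by minimality, and acts on
$J$ by $-1$.  Every translation is a product of two of the $\beta_D$.
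Every $D$ is the restriction of a class $d\in\Lambda$ with
$d\cdot\rho=1$, and by adding a multiple of $\rho$ we may take $d^2=0$.

The next lemma is the key step of \cite{BMS}, stated in terms of
fibrations.  We include a short proof in this form.

\begin{lemma}
\label{lem-beta}
Let $B$ be the Bertini involution that fixes $\rho$ and $d$.  Then
$\beta=\beta_D$ acts on $\Lambda$ as $wB$ for some $w\in W$.
\end{lemma}

\begin{proof}
We have $Bx=-x+2(x\cdot\rho)d+2(x\cdot d)\rho$.  For a line bundle
$\mathcal L$ on $X_K$, or on any base extension of it, we have
\begin{equation}
\label{eq-beta}
\beta^*\mathcal L\iso D^{\deg\mathcal L}\otimes\mathcal L^{-1}.
\end{equation}
So $\beta x-Bx$ is always vertical, meaning a combination of $\rho$ and
components of fibers.

Consider a reducible fiber $mF$, where $m\in\{1,2\}$ is its
multiplicity and $F=\sum n_CC$.  Let $R$ be the span of its components,
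$R^*=\Hom(R,\Z)$, and $R_0$ the image of $R$ in $R^*$.  Since
$BC=-C+(C\cdot d)mF$, the involution $B$ preserves $R$ and fixes $F$.
So there is an element $w_F$ of the affine Weyl group of the fiber such
that $w_FB$ permutes the components.  On $R^*$ we have
$B\lambda=-\lambda+m\lambda(F)d$.  Over the completion of the base,
each $\lambda\in R^*$ is the multidegree of a line bundle, whose generic
degree is $m\lambda(F)$.  So \eqref{eq-beta} shows that $\beta$ and $B$
agree on $R^*/R_0$.  Reflections act trivially on this quotient, hence
so does $\beta^{-1}w_FB$.  The functionals dual to the components with
$n_C=1$ are distinct modulo $R_0$.  Therefore $\beta^{-1}w_FB$ fixes
these components.  A symmetry of an affine $ADE$ diagram that fixes all
these nodes is trivial, so it fixes every component.

Let $w$ be the product of the $w_F$ and set $g=\beta^{-1}wB$.  Then
$gx-x$ is vertical and orthogonal to all fiber components.  So it is a
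multiple of $\rho$, for every $x$.  The only isometry with this property
is the identity.
\end{proof}

Every summand $U$ is $W$-equivalent to one that contains a nef null
vector.  So $W\cdot W_{237}(2)$ is generated by $W$ and the $\beta_D$,
taken over all fibrations.  The $\beta_D$ normalize $W$ and preserve
$\nef(X)$, so their images generate the stabilizer of $\nef(X)$ in this
group, which is $\Gamma_0$.  This recovers $\Gamma_0\sset\Gamma$.  It
also shows that $G=W:\Gamma$ contains $W_{237}(2)$ and that
$Q\iso\Gbar/\Wbar$.

\begin{lemma}
\label{lem-sylow}
Suppose $H\sset\Aut X$ contains all the $\beta_D$, and
$\ell\in\{2,3,5,7\}$.  Then for some fibration $f$, the image of
$H\cap\Aut(X,f)$ in $Q$ contains a Sylow $\ell$-subgroup of the image
of~$H$.
\end{lemma}

\begin{proof}
Let $G_H\supseteq W_{237}(2)$ be generated by $W$ and the image of $H$.
There are $527=17\cdot31$ nonzero isotropic vectors in $V$, so a Sylow
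$\ell$-subgroup of $\Gbar_H$ fixes one of them.  After conjugating by
$W$, we may suppose this is the reduction of a nef null vector $\rho$.
Each element of the Sylow subgroup then lifts to an element $wh$ that
fixes $\rho$, with $w\in W$ and $h\in H$.  Since $h\rho=w^{-1}\rho$ is
nef, it equals~$\rho$.
\end{proof}

The next two lemmas constrain $\Aut(X,f)$.  We write $\chi$ for the
character of $\Aut X$ on $H^0(X,2K_X)$.

\begin{lemma}
\label{lem-tame}
Suppose $K_X\neq0$.  Let $S$ be the space of sections of the dual of
$R^1f_*\O_X$, with basis $s_0,s_\infty$ vanishing at $0,\infty$
respectively.  Then $\Aut(X,f)$ acts on $S$ by monomial matrices, and
on $s_0s_\infty$ by $\chi$.  If an element acts diagonally, then its
diagonal entries are fourth roots of unity.  (So they are $1$ if
$p=2$.)
\end{lemma}

\begin{proof}
The group permutes the two half-fibers, so the matrices are monomial.
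By the canonical bundle formula, $H^0(X,2K_X)$ is generated by
$s_0s_\infty(dt/t)^2$, and $(dt/t)^2$ is invariant.

The fiber of $R^1f_*\O_X$ at $0$ is $H^1(F_0,\O_{F_0})$, the Lie algebra
of $\Pic^0F_0$.  An element preserving $F_0$ fixes its normal bundle,
which is a point of order~$2$ in $\Pic^0F_0$.  If $p\neq2$ then
$\Pic^0F_0$ is an elliptic curve or $\mathbb G_m$, and its automorphisms
fixing such a point have order dividing~$4$.  If $p=2$ then it is an
ordinary elliptic curve or $\mathbb G_a$, and these automorphisms are
$\pm1$.  The same applies at~$\infty$.
\end{proof}

\begin{lemma}
\label{lem-wild}
Suppose $K_X=0$, and let $\psi$ be the character of $\Aut X$ on
$H^1(X,\O_X)$.  Then $\Aut X$ acts on $H^0(X,K_X)$ by $\psi^{-2}$, and
each $g\in\Aut(X,f)$ acts on the base by $t\mapsto\psi(g)^2t+c$ for some
$c\in k$.  If $X$ is ordinary then $\psi=1$.  If $X$ is supersingular
then $dt$ is a regular $1$-form on $X$, on which $\Aut X$ acts by
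$\psi^2$.
\end{lemma}

\begin{proof}
The first claim follows from the invariance of the Serre duality
pairing between $H^1(\O_X)$ and $H^1(K_X)$.  The connecting map
$H^0(\O_F(F))\to H^1(\O_X)$ is an isomorphism of lines.  So a generator
of $H^1(\O_X)$ is represented by a cocycle $h_i-h_j$, where the $h_i$
are local sections of $\O_X(F)$.  Also $H^0(\O_X(2F))/k$ maps
isomorphically to $H^0(\O_F(2F))$, which is generated by the $h_i^2$.
This gives the action on~$t$.

If $X$ is ordinary then $\psi^2=\psi$, because automorphisms commute
with Frobenius.  If $X$ is supersingular then
$(h_i-h_j)^2=\varphi_i-\varphi_j$ for regular functions $\varphi_i$.  The
$h_i^2+\varphi_i$ glue to a nonconstant section of $\O_X(2F)$, which we
may take to be $t$.  So $dt=d\varphi_i$ is regular.  This form depends
only on the class of the cocycle, and scales by $\lambda^2$ when the
class is scaled by~$\lambda$.
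\end{proof}

If $p=2$ and $X$ is classical or supersingular, then $H^0(X,\Omega^1_X)$
is a line \cite[Ch.~1]{CDL}; let $\eta$ span it.  For any fibration we
may take $\eta=dt$ in the supersingular case and $\eta=dt/t$ in the
classical case.  (The latter is regular because $t$ is locally a unit
times a square.)  In the classical case $\Aut X$ fixes $dt/t$, because
this is the only nonzero element of $k\eta$ fixed by the Cartier
operator.

\begin{lemma}
\label{lem-eta}
Suppose $p=2$ and $X$ is classical or supersingular.  If $X$ has a
quasi-elliptic fibration then $\eta$ vanishes along a curve.  If $X$ has
an elliptic fibration whose half-fibers are irreducible and whose simple
fibers are reduced, then $\eta$ has isolated zeros.
\end{lemma}

\begin{proof}
Away from the half-fibers, $\eta$ vanishes exactly where $f$ is not
smooth.  So it only remains to exclude vanishing along an irreducible
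half-fiber $F$.  Locally $\eta$ is a unit times an exact form, and in
characteristic~$2$ the divisorial part of an exact form is even.  So
$\eta$ would vanish along $2F$, giving
$h^0(\Omega^1_X)\geq h^0(\O_X(2F))=2$.
\end{proof}

\section{Preparation: the primes $17$ and $31$}
\label{sec-large-primes}

\noindent
Throughout this section $\ell$ is $17$ or $31$, we suppose that $\ell$
divides $|Q|$, and $g$ is an automorphism of $X$ for which $\gbar$ has
order~$\ell$.  Note that $\ell$ does not divide $|\Wbar|$.  Set
$V'=(\gbar-1)V$, a nondegenerate subspace.  If $\ell=17$ then $V'$ is
irreducible of dimension~$8$, and the fixed space of $\gbar$ is an
anisotropic plane.  If $\ell=31$ then $V'=V$ is the sum of two
nonisomorphic irreducible totally isotropic subspaces.

\begin{lemma}
\label{lem-few-classes}
Every nodality class is fixed by $\gbar$.
\end{lemma}

\begin{proof}
Let $\Delta\sset V$ be the union of the $\Wbar$-orbits of the nodality
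classes.  Suppose $\gbar$ moves $r\in\Delta$.  The span of the
$\gbar$-orbit of $r$ contains $V'$, so $r\cdot\gbar^ir=1$ for some $i$.
Then $r'=r+\gbar^ir$ lies in $\Delta\cap V'$.  In the same way
$r'\cdot\gbar^jr'=1$ for some $j$, necessarily prime to $\ell$.  So $r'$
and $\gbar^jr'$ are equivalent under the group $W'\sset\Wbar$ generated
by the transvections in $\Delta\cap V'$.  Therefore $\gbar$ preserves
the $W'$-orbit of $r'$.  It acts freely on this orbit, so $\ell$ divides
$|W'|$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-local}
Suppose $p=2$ and $\eta=u\,dx+v\,dy$ is a $1$-form over $A=k[[x,y]]$
for which $I=(u,v)$ has colength $\mu$, with $1\leq\mu\leq12$.  If an
automorphism of $A$ fixes $\eta$, then none of its eigenvalues on
$\Omega^2/I\Omega^2$ has order~$\ell$.
\end{lemma}

\begin{proof}
If $\mu=1$ then the linear part of $\eta$ is an invariant nondegenerate
bilinear form on the tangent space.  The only eigenvalue is the
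determinant, whose square is therefore~$1$.

Suppose $\mu>1$ and there is such an eigenvalue.  Writing $\mathfrak m$
for the maximal ideal, we have $\mathfrak m^{12}\sset I$.  So $I$
depends only on $u,v$ modulo $\mathfrak m^{13}$.  The automorphisms of
$A/\mathfrak m^{14}$ that fix $\eta$ modulo $\mathfrak m^{13}$ form an
algebraic group acting on $\Omega^2/I\Omega^2$.  The Zariski closure of
the group generated by the semisimple part of our automorphism is
diagonalizable, and has a quotient of order $\ell$.  So it contains an
element $\gamma$ of order~$\ell$.  After changing coordinates and
truncating $\eta$, we may suppose that $\gamma(x,y)=(ax,by)$, and that
$u,v$ are polynomials of degree at most $12$ on which $\gamma$ acts by
$a^{-1},b^{-1}$.

If $a=1$ then $b$ has order $\ell$, so neither $u$ nor $v$ contains a
power of $y$.  Then $I\sset(x)$, which is impossible.  So $a\neq1$, and
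likewise $b\neq1$.  Now lift the eigenvalues of $\gamma$ to
characteristic~$0$, and let $\theta$ be its Brauer character on $A/I$.
Computing ${\rm Tor}^A(A/I,k)$ from the Koszul complexes of $(x,y)$ and
of $(u,v)$ gives
$$
(1-a)(1-b)\,\theta=(1-a^{-1})(1-b^{-1}).
$$
So $\theta=(ab)^{-1}$.  But $\theta$ is a sum of $\mu$ many $\ell$th
roots of unity, and $\mu+1<\ell$.  This forces $\mu=1$.
\end{proof}

\begin{lemma}
\label{lem-17-31}
$X$ is supersingular and $\psi(g)\neq1$.
\end{lemma}

\begin{proof}
First suppose $p\neq2$ or $X$ is ordinary, so that $X$ has an \'etale K3
cover $\pi:Y\to X$.  We adapt an argument known over $\C$
\cite{MOR}.  Lift $g$ to $Y$.  By specializing we may suppose that
everything is defined over a finite field.  The characteristic
polynomial of $g$ on $H^2(Y)$ is integral and is the same for \'etale
and crystalline cohomology \cite{KM}.  It factors as $P_\Lambda P'$,
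where $P_\Lambda$ is the characteristic polynomial on $\Lambda$ and
$\deg P'=12$.  By \cite[Thm.~1.1]{ES}, an automorphism of a surface over
a finite field has finite order on any invariant subspace of \'etale
$H^2$ that is orthogonal to an ample class.  So $P'$ is a product of
cyclotomic polynomials.  Since $12<\ell-1$, its reduction mod~$2$ has no
root of order $\ell$.

If $p\neq2$ then $\pi_*\F_2$ is an extension of $\F_2$ by itself.  If
$p=2$ then $\pi_*\Omega^\bullet_Y$ is an extension of $\Omega^\bullet_X$
by itself.  In either case, comparing equivariant Euler characteristics
gives $P_\Lambda P'\equiv P_\Lambda^2\cdot(x-1)^2$ mod~$2$.  So
$P_\Lambda$ divides $P'$ mod~$2$, contrary to $\gbar$ having
order~$\ell$.

Now suppose $p=2$ and either $X$ is classical, or $X$ is supersingular
with $\psi(g)=1$.  Then $g$ fixes $\eta$ and acts trivially on
$H^1(\O_X)$ and $H^1(K_X)$.  By lemma~\ref{lem-few-classes}, the
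nodality classes lie in an anisotropic plane or there are none.  Two
disjoint nodal curves would have orthogonal, hence equal, classes.  Then
half their difference would have norm $-1$ in the even lattice
$\Lambda$.  So any two nodal curves meet.  It follows that a fibration
has at most one reducible fiber, with at most three components.  So it
is elliptic and its simple fibers are reduced.  Its half-fibers are
irreducible, because $\bar\rho$ is not in the span of the nodality
classes.  By lemma~\ref{lem-eta}, the zero scheme $Z$ of $\eta$ is
finite, so its length is $c_2(X)=12$.  Replacing $g$ by a power prime to
$\ell$, we may suppose that it fixes each point of $Z$.

The map $c_1:\Pic X\to H^1(\Omega^1_X)$ respects intersection numbers
mod~$2$.  So $V\otimes k$ is a subquotient of $H^1(\Omega^1_X)$, and $g$
has an eigenvalue of order $\ell$ there.  On the other hand there are
$g$-equivariant exact sequences
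\begin{gather*}
0\to\O_X\xrightarrow{\ \eta\ }\Omega^1_X\xrightarrow{\eta\wedge}
I_Z\otimes K_X\to0,\\
0\to I_Z\otimes K_X\to K_X\to K_X|_Z\to0.
\end{gather*}
They show that this eigenvalue occurs in $H^0(K_X|_Z)$, contrary to
lemma~\ref{lem-local}.
\end{proof}

\section{The case of characteristic not $2$}
\label{sec-odd}

\noindent
In this section $p\neq2$.  We write $\pi:Y\to X$ for the K3 cover and
$\iota$ for its deck transformation.  We will find nodal curves by
finding short vectors in the odd unimodular period lattice of
\cite{Allcock-period}.  The link between such vectors and nodal curves
is due to Nikulin \cite{Nikulin}.

\begin{lemma}
\label{lem-nikulin}
Suppose $r\in\Lambda$ is a root and $\pi^*r=\delta+\iota\delta$ for some
$\delta\in\NS(Y)$ of norm $-2$.  Then the reflection in $r$ lies in $W$.
\end{lemma}

\begin{proof}
The preimage of a nodal curve $C$ consists of two disjoint nodal curves.
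The product of their reflections commutes with $\iota$ and acts on
$\pi^*\Lambda$ as the reflection in $C$.  So the hypothesis on $r$ is
$W$-invariant.  If $r^\perp$ is not a mirror of $W$, we may therefore
suppose that it contains an ample class $h$.  Then
$\delta\cdot\pi^*h=0$, which is impossible because $\delta$ or $-\delta$
is effective.
\end{proof}

\begin{lemma}
\label{lem-hermite}
Suppose $M$ is a positive definite integral lattice of rank $r$, with
$1\leq r\leq10$, whose discriminant group is $(\Z/2)^a$ with
$a\leq12-r$.  Then $M$ has a vector of norm $1$ or~$2$.
\end{lemma}

\begin{proof}
If $a=r$ then $r\leq6$ and $M(\frac12)$ is unimodular, hence isometric
to $\Z^r$.  Otherwise $a\leq\min(r-1,12-r)$.  The minimal norm $m$
satisfies $m^r\leq\gamma_r^r\,2^a$, where $\gamma_r$ is Hermite's
constant.  For $r=1,\dots,10$, the number $\gamma_r^r$ is at most
$$
1,\ 4/3,\ 2,\ 4,\ 8,\ 64/3,\ 64,\ 256,\ 2^{11},\ 2^{13}.
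$$
The first eight are the classical exact values \cite[Ch.~1]{CS}.  The
last two follow from Mordell's inequality
$\gamma_r^{r-2}\leq\gamma_{r-1}^{r-1}$.  In every case $m^r<3^r$.
\end{proof}

\begin{lemma}
\label{lem-finite-order}
If $g\in\Aut X$ is semi-symplectic and its order is a power of $2$, then
its image lies in $\Gamma_0$.
\end{lemma}

\begin{proof}
We will show that $\gbar$ is a product of transvections in roots that
satisfy the hypothesis of lemma~\ref{lem-nikulin}.  This hypothesis is
preserved by specialization.  If $p>0$ then $(X,g)$ lifts to
characteristic~$0$, because $H^2(X,T_X)=H^2(X,\O_X)=0$ and the order of
$g$ is prime to $p$.  The lift is still semi-symplectic and has the same
numerical lattice.  So we may work over $\C$.

The $\iota$-invariant part of $H^2(Y,\Z)$ is $\pi^*\Lambda$, and its
orthogonal complement is $N\iso U\oplus U(2)\oplus E_8(2)$; see
\cite{BP}.  Gluing identifies $N^*/N$ with
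$\frac12\pi^*\Lambda/\pi^*\Lambda=V$.  Exactly one of the four classes
in $N/2N^*$ consists of vectors of norm $2$ mod~$4$.  Let $L$ be the
union of this class and $2N^*$, with the inner product halved.  Then
$L\iso\langle1\rangle\oplus\langle-1\rangle\oplus U\oplus E_8$ is
unimodular of signature $(2,10)$, and is preserved by $\Orth(N)$.  Its
sublattice $L_0=L\cap\NS(Y)$ is orthogonal to an ample class, so it is
negative definite.  For the same reason it has no vectors of $L$-norm
$-1$, since these would be roots of $\NS(Y)$.

Choose the lift of $g$ to $Y$ that fixes the $2$-form, and call it $g$
too.  It acts trivially on the transcendental lattice, hence on the
orthogonal complement of $L_0$ in $L$.  Let $W_0$ be the finite group
generated by the reflections in the vectors of $L$-norm $-2$ in $L_0$.
We claim that $g|_L\in W_0$.  Otherwise the stabilizer of a Weyl chamber
in $\langle W_0,g|_L\rangle$ is a nontrivial cyclic $2$-group, so it
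contains an involution.  The negated lattice $M$ of this involution lies
in $L_0$.  It is orthogonal to an interior point of the chamber, so it
has no vectors of norm $-2$.  It has none of norm $-1$ either.  But an
eigenlattice of rank $r$ of an involution of $L$ has discriminant group
$(\Z/2)^a$ with $a\leq12-r$.  This contradicts
lemma~\ref{lem-hermite}.

Now let $v\in L_0$ have $L$-norm $-2$.  Then $v\in2N^*$ and its norm in
$N$ is $-4$.  Its reflection acts on $N^*/N=V$ as the transvection in
the anisotropic vector $v/2$.  Choose a root $r\in\Lambda$ lying over
this vector.  Then $\delta=(\pi^*r+v)/2$ is integral and algebraic, has
norm $-2$, and satisfies $\delta+\iota\delta=\pi^*r$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-odd}]
We first show that for any $f$, the kernel of the action of $\Aut(X,f)$
on the space $S$ of lemma~\ref{lem-tame} is $\MW$.  An element of the
kernel acts trivially on the base and on the Lie algebra of $J_K$.  So
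its action $\zeta$ on $J_K$ is trivial, unless $p=3$ and $\zeta$ has
order~$3$.  In that case $1+\zeta+\zeta^2=0$.  Since $\zeta$ fixes the
class of the torsor $X_K$, this class would be killed by $3$, whereas it
has order~$2$.

So $\Aut(X,f)/\MW$ is a $2$-group.  Lemmas \ref{lem-sylow}
and~\ref{lem-17-31} now show that $Q$ is a $2$-group.  Each $\beta_D$
acts on the corresponding space $S$ by $-1$, so it is semi-symplectic.
Thus $\Gamma_0$ lies in the image of the semi-symplectic group.  For the
reverse inclusion it is enough, by lemma~\ref{lem-sylow}, to treat a
semi-symplectic $g\in\Aut(X,f)$.  Its matrix on $S$ is either
${\rm diag}(u,u^{-1})$ with $u^4=1$, or antidiagonal of order~$2$.

If $u=\pm1$ then $g$ is a translation or one of the $\beta_D$.  If
$u^2=-1$ then $g^2$ is one of the $\beta_D$, so $g^4=1$ and
lemma~\ref{lem-finite-order} applies.

In the antidiagonal case $g$ induces an involution $g_J$ of $J$, which
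exchanges the points $0$ and $\infty$ of the base.  Let $K'\subset K$ be
the fixed field.  Descent along $g_J$ gives an elliptic curve $J'$ over
$K'$.  The corresponding surface is birational to $J/g_J$, hence
rational.  The points $0,\infty$ lie over a single place of $K'$, which
splits in $K$.  By (F5) there is a $J'$-torsor $X'$ whose localization
at this place is that of $X_K$ at $0$, and whose other localizations are
trivial.  Since $g_J$ lifts to $X$, the torsors $X'\otimes K$ and $X_K$
have the same localizations at $\infty$ as well.  So they are
isomorphic.  The Galois involution of $K/K'$ therefore gives an
involution of $X$ that induces $g_J$.  It differs from $g$ by a
translation, so it is semi-symplectic, and lemma~\ref{lem-finite-order}
applies again.  This proves (1).

Choose $f$ so that $\Aut(X,f)$ surjects to $Q$.  This group contains all
numerically trivial automorphisms, so (1) gives
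$\chi(\Aut X)=\chi(\Aut(X,f))$.  Lemma~\ref{lem-tame} shows that
$\chi^4=1$ on diagonal elements.  The square of an antidiagonal element
$g$ is the scalar matrix $\chi(g)$, so $\chi(g)^4=1$ too.  By (1), $Q$
is a quotient of $\chi(\Aut X)$.  This proves (2).

For (3), let $J$ be
$$
y^2=x^3+x+t^6\quad(p\neq3),\qquad y^2=x^3+(1+t^4)x+t^2\quad(p=3).
$$
All fibers are irreducible, and those over $0$ and $\infty$ are smooth.
The automorphism $(t,x,y)\mapsto(it,-x,iy)$, where $i^2=-1$, acts on the
fiber over $0$ with order $4$ and fixes its $2$-torsion point $(0,0)$.
It acts on the fiber over $\infty$ by $-1$.  Let $X$ be the torsor
defined by $(0,0)$ and any point of order $2$ over $\infty$.  Our
automorphism preserves its class, so lifts to $X$, and $\chi$ takes the
value $\pm i$ on the lift.  A numerically trivial automorphism of $X$
acts trivially on $\MW$, hence on $\Pic J$, hence on $J$.  So it is a
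translation, and is semi-symplectic.  Now (1) gives $|Q|=4$.
\end{proof}

\section{The ordinary and classical cases}
\label{sec-ordinary-classical}

\noindent
From now on $p=2$.  The Jacobian of a fibration has a minimal equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
$$
where $a_i\in k[t]$ has degree at most $i$ and is regarded as a section
of $\O(i)$.  The zeros of $a_1$ are the supersingular and additive
fibers.  If $a_1=0$ then the discriminant is $a_3^4$, and the fibration
is quasi-elliptic just if $a_3=0$ also.

An automorphism of $J$ that fixes the zero section, the base and the Lie
algebra of $J_K$ has the form $(x,y)\mapsto(x+r,\,y+sx+\tau)$.
Substituting into the equation gives the following.  If $a_1\neq0$ then
the automorphism is $\pm1$.  If $a_1=0$ then $r=s^2$ and $s^4=a_3s$, and
$s$ determines the automorphism up to $\pm1$.  So:
\begin{equation}
\label{eq-over-base}
\parbox{.82\textwidth}{modulo $\pm1$ these automorphisms form a group of
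order $1$, $2$ or $4$, which is trivial unless $a_1=0$ and $a_3$ is the
cube of a nonzero section of $\O(1)$.}
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm-two}(1) and (2)]
Suppose $X$ is ordinary.  By lemma~\ref{lem-wild}, any $g\in\Aut(X,f)$
acts on the base by a translation.  By (F4), $a_1$ does not vanish at
$\infty$.  So it has a unique zero, which is finite and fixed by $g$.
Therefore $g$ acts trivially on the base.  The generic fiber is
ordinary, so $g$ acts on $J$ by $\pm1$.  Thus $\Aut(X,f)$ is generated
by the $\beta_D$, and lemmas \ref{lem-sylow} and~\ref{lem-17-31} give
$Q=1$.

Suppose $X$ is classical and $g\in\Aut(X,f)$ preserves each half-fiber.
By lemma~\ref{lem-tame} it acts trivially on $S$, hence on the base and
on the Lie algebra of $J_K$.  The exception in \eqref{eq-over-base}
cannot occur.  For in that case $J$ has one singular fiber and all its
other fibers are supersingular, whereas its fibers over $0$ and $\infty$
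are each ordinary or additive.  So $g$ acts on $J$ by $\pm1$.  It
follows that the $\beta_D$ generate a subgroup of index at most $2$ in
$\Aut(X,f)$.  The same two lemmas give $|Q|\leq2$.
\end{proof}

\section{The supersingular case}
\label{sec-supersingular}

\noindent
Suppose $X$ is supersingular.  The character $\psi$ is trivial on the
$\beta_D$, which generate a subgroup of finite index in $\Aut X$.  So
its image is finite, hence cyclic of odd order.  Write $P$ for the image
of $\ker\psi$ in $Q$.  Then $Q/P$ is cyclic of odd order, say $n$.

Fix a fibration $f$ and let $dz$ be the invariant differential of the
Weierstrass equation.  Over the affine $t$-line, $X$ and $J$ are
\'etale locally isomorphic.  So the $2$-form on $X$ corresponds to a
constant multiple of $dt\wedge dz$.  By lemma~\ref{lem-wild}, an element
$g\in\Aut(X,f)$ with $\psi(g)^2=e$ multiplies $dt$ by $e$ and $dz$ by
$e^{-2}$.  So it acts on $J$ by
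\begin{equation}
\label{eq-substitution}
t\mapsto et+c,\qquad x\mapsto e^4x+r,\qquad y\mapsto e^6y+sx+\tau,
\end{equation}
where $r,s,\tau\in k[t]$ have degrees at most $2,1,3$.  If $e=1$ then
$g^2$ acts trivially on the base, and \eqref{eq-over-base} shows that
the order of $g$ on $J$ is a power of~$2$.  Lemmas \ref{lem-sylow}
and~\ref{lem-17-31} therefore show that $P$ is a $2$-group.  By the
Schur--Zassenhaus theorem, $Q=P:C$ with $C$ cyclic of order~$n$.

\begin{lemma}
\label{lem-n}
If $n$ is prime to $17$ and $31$ then it divides $315$.  If also $\eta$
has isolated zeros, then $n$ divides $15$.
\end{lemma}

\begin{proof}
Suppose $g\in\Aut(X,f)$ and $e=\psi(g)^2$ has order $m>1$.  Replacing
$g$ by $g^{2^j}$ for large $j$, we may suppose its order on $J$ is $m$.
Since $m$ is odd, we may choose coordinates in which $c,r,s,\tau$
vanish.  Then $a_i(et)=e^{2i}a_i(t)$.  So $t^j$ can occur in $a_i$ only
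if $m$ divides $2i-j$, which lies between $i$ and $2i$.  The $a_i$ do
not all vanish, so $m\leq11$.  If $m\geq7$ then $a_1=a_3=0$, so $f$ is
quasi-elliptic and $\eta$ vanishes along a curve.  Now apply
lemma~\ref{lem-sylow} for $\ell=3,5,7$.
\end{proof}

\begin{lemma}
\label{lem-P}
We have $|P|\leq64$.  If $\eta$ vanishes along a curve then
$|P|\leq32$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-sylow}, we may choose $f$ so that $P$ is the image of
$\ker\psi\cap\Aut(X,f)$.  So $P$ is a subquotient of the group $A$ of
automorphisms \eqref{eq-substitution} of $J$ with $e=1$, taken modulo
$\pm1$.  The values of $c$ form an elementary abelian $2$-group, which
acts freely on the affine line.  The subgroup with $c=0$ is described by
\eqref{eq-over-base}.

Suppose first that the half-fiber has $9$ components.  They span
$\rho^\perp$ rationally, so $\Gamma_\rho$ acts faithfully on them.
Their diagram is $\widetilde A_8$, $\widetilde D_8$ or $\widetilde E_8$,
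so $|P|\leq8$.  From now on we exclude this case.

If $f$ is quasi-elliptic then it has between $1$ and $8$ reducible
fibers over the affine line, so $|A|\leq8$.

Suppose $a_1\neq0$.  If $a_1$ is not constant then it has a unique zero,
which is finite, so $A=1$.  If there is a singular fiber over the affine
line, then there are at most $12$, so $|A|\leq8$.  Otherwise $a_1$ and
the discriminant are both constant.  The latter forces $\deg a_3\leq2$,
and the equation can be put in the form $y^2+xy=x^3+a_2x^2+{\rm const}$
with $\deg a_2\leq2$.  This is the twist of a constant curve by the
conic $w^2+w=a_2$.  So $\MW$ is finite and the half-fiber has $9$
components, the case we excluded.

Suppose $a_1=0$ and $a_3$ is not constant.  There are between $1$ and
$3$ singular fibers over the affine line, so $c$ takes at most two
values and $|A|\leq8$.

In the remaining case we can put the equation in the form
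$$
y^2+y=x^3+(b_3t^3+b_2t^2+b_1t)x+d_5t^5+d_3t^3+d_1t.
$$
An element of $A$ has $r=s^2$, is determined by $(c,s)$, and satisfies
\begin{align*}
s^4+s&=a_4(t+c)+a_4(t),\\
\tau^2+\tau&=a_6(t+c)+a_6(t)+s^2a_4(t+c)+s^6.
\end{align*}
The first equation shows that $s$ is constant and $b_3c=0$.  So
$|A|\leq4$ if $b_3\neq0$, and we suppose $b_3=0$.  A polynomial
$q_4t^4+q_2t^2+q_1t+q_0$ has the form $\tau^2+\tau$ just if
$q_4+q_2^2+q_1^4=0$.  So the conditions on $(c,s)\in k^2$ are
\begin{gather*}
s^4+s=b_2c^2+b_1c,\\
d_5c+(d_3c+b_2s^2)^2+(d_5c^4+d_3c^2+b_1s^2)^4=0.
\end{gather*}
If $d_5\neq0$ then these curves have degrees $4$ and $16$ and no common
point at infinity, so $|A|\leq64$.  In this case the Weierstrass model
is smooth, so all fibers are irreducible and $\eta$ has isolated zeros
by lemma~\ref{lem-eta}.  If $d_5=0\neq d_3$ then the degrees are $4$ and
$8$, again with no common point at infinity, so $|A|\leq32$.  If
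$d_5=d_3=0$ and $(b_1,b_2)\neq(0,0)$ then $s$ takes at most two values,
and each allows at most two values of $c$.  Finally, if all four vanish
then the fiber at $\infty$ has type $\widetilde E_8$, which we excluded.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-two}(3)]
It remains to bound $|Q|=n|P|$.

Suppose $31$ divides $n$.  By lemma~\ref{lem-few-classes} there are no
nodal curves, so $Q\sset\Orth(V)$.  An element of order $31$ generates
its own centralizer in $\Orth(V)$.  So $n=31$ and $C$ acts freely on the
nonidentity elements of $P$.  Since $|P|\leq64$, either $P=1$ or
$|P|=32$.  In the second case $C$ is transitive on the nonidentity
elements, so $Q\iso2^5:31$, of order $992$.

Suppose $17$ divides $n$.  A $2$-group of order at most $64$ has no
automorphism of order $17$, so $Q$ has a central element of order~$17$.
Since $17$ does not divide $|\Wbar|$, the group $Q$ is the image of the
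centralizer in $\Gbar$ of an element of order $17$.  The centralizer of
such an element in $\Orth(V)$ is $17\times S_3$, so $|Q|\leq102$.

Now suppose $n$ is prime to $17$ and $31$.  If $\eta$ has isolated zeros
then $|Q|\leq15\cdot64=960$, by lemmas \ref{lem-n} and~\ref{lem-P}.
Otherwise $\Gamma$ fixes the class of the divisorial part of $\eta$,
hence a primitive vector of $\Lambda$, hence a nonzero vector of $V$.
Choose $g\in\Gamma$ that generates $Q/P$ and for which $\gbar$ has odd
order.  The fixed space of $\gbar$ is nonzero and nondegenerate, so at
most $8$ of its eigenvalues differ from~$1$.  The set of eigenvalues is
closed under squaring and inversion.  Under these operations, the orbit
of a root of unity has size at least $4$ if its order is divisible by
$5$, at least $6$ if it is divisible by $7$ or $9$, and at least $12$ if
it is divisible by $35$, $45$ or $63$.  So $n$ is not divisible by $35$,
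$45$ or $63$.  Since it divides $315$, we get $n\leq21$ and
$|Q|\leq21\cdot32=672$.
\end{proof}

\section{A surface of index $992$}
\label{sec-example}

\noindent
We use two known results.  First, by \cite{MMV}, over any algebraically
closed field of characteristic~$2$ there is a supersingular Enriques
surface $X=X^\dagger$ with an automorphism $\sigma$ whose dynamical
degree is Lehmer's number.  Its canonical cover $\pi:Y\to X$ is a normal
rational surface with a single singular point, which is elliptic.
Second, by \cite{Matsumoto}, such a singularity on a normal canonical
cover is $z^2+x^3+y^7=0$.  So the exceptional locus of the minimal
resolution $\Yt$ is a cuspidal rational curve $E$ of arithmetic genus
one, with $E^2=-1$ and $K_{\Yt}=-E$.

The characteristic polynomial of $\sigma$ on $\Lambda$ is Lehmer's
polynomial, which reduces mod~$2$ to
$$
(x^5+x^3+x^2+x+1)(x^5+x^4+x^3+x^2+1).
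$$
So $\bar\sigma$ has order $31$.  Our plan is to find many automorphisms
of $Y$, and then show that enough of them descend to $X$.

In the notation of the proof of lemma~\ref{lem-wild}, $Y$ is given
locally by $z_i^2=\varphi_i$, with $z_i-z_j=h_i-h_j$.  The derivations
$\partial/\partial z_i$ glue to a vector field $\partial$ on $Y$, whose
kernel is $\O_X$.  Automorphisms of $X$ lift uniquely to $Y$ and
preserve the line $k\partial$.  Conversely, an automorphism of $Y$ that
preserves this line descends to~$X$.

Since $K_{\Yt}^2=-1$, the lattice $\Pic\Yt$ is the orthogonal sum of
$\Z E$ and $\Lambda'=E^\perp\iso E_8\oplus U$.  Pulling back to $\Yt$
doubles inner products, so it embeds $\Lambda$ in $\Lambda'$ with index
$2^5$.  We write $\pi^*$ for this embedding too.  Then
$\Lambda'\sset\frac12\pi^*\Lambda$, and $T=\Lambda'/\pi^*\Lambda$ is a
totally isotropic $5$-dimensional subspace of
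$\frac12\pi^*\Lambda/\pi^*\Lambda=V$.  It is preserved by $\sigma$.

\begin{lemma}
\label{lem-unnodal}
$X$ has no nodal curves, and every curve on $\Yt$ has self-intersection
at least $-1$.
\end{lemma}

\begin{proof}
The cover $\pi$ is an $\alpha_2$-torsor, so it is trivial over any nodal
curve $R$.  Therefore $\pi^*R=2R'+mE$ for some curve $R'$ on $\Yt$.
Orthogonality to $E$ gives $m=2R'\cdot E$.  Then $\frac12\pi^*R$ is a
vector of norm $-1$ in the even lattice $\Lambda'$, which is impossible.
By adjunction, a curve on $\Yt$ with self-intersection less than $-1$
would be disjoint from $E$.  Its image in $X$ would then have negative
self-intersection, so would be nodal.
\end{proof}

In particular $\Gamma_0=W_{237}(2)$ and $Q\sset\Orth(V)$.  Let
$\Gamma_T$ be the subgroup of $\Oup(\Lambda)$ that fixes $T$ pointwise.
It acts on $\Lambda'$, and we let it act on $\Pic\Yt$ by fixing $E$.
The next lemma is an instance of the Torelli theorem for blowups along a
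cubic; compare \cite{Harbourne} and \cite{McMullen}.

\begin{lemma}
\label{lem-torelli}
Each $\gamma\in\Gamma_T$ is induced by a unique automorphism of $\Yt$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-unnodal}, $\Yt$ is the blowup of $\P^2$ at $10$
distinct points, no three collinear, and this is true of every blowdown
to $\P^2$.  This gives uniqueness.  Let $e_0,\dots,e_{10}$ be the basis
of $\Pic\Yt$ given by one blowdown.  The group $\Oup(\Lambda')$ is
generated by the reflections in $e_0-e_1-e_2-e_3$ and the $e_i-e_{i+1}$
with $i\geq1$.  These correspond to a quadratic transformation and to
reordering the points.  By induction on word length,
$\gamma e_0,\dots,\gamma e_{10}$ is the basis given by a second
blowdown.  Each blowdown embeds $E$ as a cuspidal cubic through the $10$
points.

The restriction map $\Lambda'\to\Pic^0E$ kills $\pi^*\Lambda$, so it
factors through $T$ and is $\gamma$-invariant.  The translations of the
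smooth locus of $E$ extend to automorphisms of $E$, and act trivially on
$\Pic^0E$.  Let $\tau$ be the one that sends the point $e_1|_E$ to
$(\gamma e_1)|_E$.  Then $\tau_*(x|_E)=(\gamma x)|_E$ holds for $x=e_1$
and for $x\in\Lambda'$, hence for all $x\in\Pic\Yt$.  So $\tau$ extends
to an isomorphism between the two planes that matches the two ordered
sets of points.  It lifts to the required automorphism.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-two}(4)]
Automorphisms of $\Yt$ preserve $E$, so $\Gamma_T$ acts on $Y$.  By
uniqueness, this extends the action of $W_{237}(2)$ lifted from $X$, and
is normalized by $\sigma$.  The quotient $A=\Gamma_T/W_{237}(2)$ is the
pointwise stabilizer of $T$ in $\Orth(V)$, which is $\bigwedge^2T$.  The
eigenvalues of $\sigma$ on $T$ are the five conjugates of a primitive
$31$st root of unity $\zeta$.  So $A=A_3\oplus A_5$, where the summands
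have order $2^5$ and their eigenvalues are the conjugates of $\zeta^3$
and $\zeta^5$ respectively.  These two sets of eigenvalues are disjoint.

Next we claim that $h^0(Y,T_Y)\leq2$.  Restricting a derivation of
$\O_Y$ to $\O_X$ gives a section of $\pi^*T_X$, which kills
$\varphi_i=z_i^2$ and hence $\eta$.  Since $Y$ is normal, $\eta$ has
isolated zeros.  So the kernel of $\eta:T_X\to\O_X$ is the trivial line
bundle, and the same holds after the flat pullback $\pi^*$.  This gives
an exact sequence $0\to\O_Y\partial\to T_Y\to\O_Y$, proving the claim.

Let $\mathfrak g\sset H^0(Y,T_Y)$ be the subspace fixed by $W_{237}(2)$.
This group preserves $k\partial$ and is generated by involutions, so
$\partial\in\mathfrak g$.  Both $A$ and $\sigma$ act on $\mathfrak g$.
If the $2$-group $A$ acts nontrivially, then $\dim\mathfrak g=2$ and $A$
fixes a unique line, which $\sigma$ must preserve.  So $A$ acts by
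unitriangular matrices.  Their off-diagonal entry is a homomorphism
$\phi:A\to k$, and $\phi(\sigma a\sigma^{-1})=\lambda\phi(a)$ for some
constant $\lambda$.  If $\phi$ is nonzero on $A_3$ or $A_5$, then
$\lambda$ is an eigenvalue of $\sigma$ on that summand.  So $\phi$
vanishes on at least one of them.

In any case, one of $A_3$ and $A_5$ fixes $\partial$, so its preimage in
$\Gamma_T$ descends to $X$.  Together with $\sigma$, this gives a
subgroup $2^5:31$ of $Q$.  By part (3) of the theorem it is all of~$Q$.
\end{proof}

\end{document}
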